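\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{\mathbb C}
\newcommand\bN{\mathbb N}
\newcommand\bT{\mathbb T}
\newcommand\IT{{}_I\mathbb T}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\bl{{\boldsymbol\lambda}}
\newcommand\one{\mathbf 1}
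\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Iso}{Iso}

\title{The universal tensor category of a dual pair, by counting diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\fg=\fgl^M(V,V_*)$ be the Mackey Lie algebra of a non-degenerate pairing between countable-dimensional complex vector spaces. Chirvasitu and Penkov constructed a commutative algebra $I$ in a category $\bT$ of tensor $\fg$-modules. They showed that the category $\IT$ of $I$-modules in $\bT$ is Koszul, and is universal among tensor categories containing objects $X$, $Y$ with subobjects $X'\hookrightarrow X$, $Y'\hookrightarrow Y$ and a pairing $X\otimes Y\to\one$. We give a short proof of both statements, whose only representation-theoretic input is classical Schur--Weyl duality. One dimension count shows that the tensor products of the generators are injective and that the morphisms between them have a basis of diagrams. Koszulity then reduces to the acyclicity of a simplex, and universality to the freeness of the category of diagrams.
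\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, the term \emph{tensor category} refers to a $\bC$-linear abelian category with a symmetric monoidal structure that is exact in each variable; objects need not have duals. We are concerned with the tensor category that is universal for the following data: two objects $X$, $Y$, subobjects $X'\hookrightarrow X$, $Y'\hookrightarrow Y$, and a morphism from $X\otimes Y$ to the unit object $\one$.

When no subobjects are prescribed, the answer is the category of tensor modules over $\mathfrak{sl}(\infty)$, see \cite{DPS,SS}. The Mackey Lie algebras of \cite{PSe} make it possible to prescribe a subobject of $X$ \cite{CP1}, or a whole filtration of $X$ \cite{CP2}. The two-sided problem was solved by Chirvasitu and Penkov in \cite{CP3}. They take the category $\bT$ generated by the algebraic duals $V^*$ and $V_*^*$ of a dual pair $V$, $V_*$, and pass to the category $\IT$ of modules over a certain commutative algebra $I\in\bT$. Their main result \cite[Theorems 3.29 and 3.33]{CP3} is that $\IT$ is Koszul and has the required universal property.

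The proof in \cite{CP3} starts from an analysis of $\bT$ by means of the ordered Grothendieck categories of \cite{CP1,CP2}, and transfers that analysis to $\IT$. Koszulity is obtained by induction. It implies that the algebra of morphisms between injectives is quadratic, and universality is thereby reduced to determining the relations for six kinds of compositions. Penkov and Tsanov \cite{PT} follow the same main idea for finite filtrations of $X$ and $Y$. They also construct explicit injective resolutions and compute all exts between simple objects.

Here we prove the main result of \cite{CP3} again, as Theorems \ref{th:kosz} and \ref{th:univ}, by computing the morphisms first. Let $I_s$ range over the tensor products of the four generators of $\IT$. Since $I$ is a polynomial ring, the evident ``diagram'' morphisms $I_s\to I_t$ are linearly independent, which bounds $\dim\Hom(I_s,I_t)$ from below. The kernels of the same morphisms filter $I_s$, and once the socle of $I_t$ is known this gives a bound from above. The two bounds coincide. Hence the diagrams are a basis and, because nothing was lost in the upper bound, $I_t$ is injective. Koszulity and universality follow from this independently of each other. We need no ordered categories, no homological algebra in $\bT$, no quadratic presentation, and no result of \cite{CP1,CP2,CP3,PT}.

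Several ingredients are borrowed. The idea of deriving a universal property from a category of diagrams is due to Sam and Snowden \cite{SS}, and our diagrams are a four-coloured version of their downwards walled Brauer category. Snowden \cite{Sn} carried out a similar program for semilinear representations. Koszul complexes for Brauer categories are well known \cite{SS,Po}, and ours is modelled on them. Density arguments for Mackey Lie algebras go back to \cite{PSe,CP1}, and elements of $\fg$ that differentiate $I$ already occur in \cite[\S 3.2]{CP3}. Comparing morphism spaces with Jordan--H\"older multiplicities is a familiar test for injectivity. The contribution of this paper is the observation that for $\IT$ this comparison takes one line and replaces the structure theory used before.

\section{Preliminaries}

\subsection{Notation}

The ground field is $\bC$, and functors between additive categories are assumed linear. Fix a non-degenerate pairing $V_*\otimes V\to\bC$ of countable-dimensional spaces. After a choice of dual bases \cite{M} we have the following model.
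\begin{itemize}
\item[$-$] $V^*$ and $V_*^*$ are the spaces of all $\bN$-indexed rows and columns respectively. The subspaces $V_*\subset V^*$ and $V\subset V_*^*$ consist of the \emph{finite} (finitely supported) ones. The scalar $xy$ is defined if the row $x$ or the column $y$ is finite.
\item[$-$] $\fg=\fgl^M(V,V_*)$ is the Lie algebra of $\bN\times\bN$ matrices all of whose rows and columns are finite. It acts by $x\mapsto -xg$ and $y\mapsto gy$.
\item[$-$] $\fgl(\infty)\subset\fg$ consists of the matrices with finitely many non-zero entries. It annihilates the infinite-dimensional modules $W_*:=V^*/V_*$ and $W:=V_*^*/V$.
\end{itemize}
We fix rows $x_a$ and columns $y_b$ whose classes $\bar x_a$ and $\bar y_b$ are bases of $W_*$ and $W$.

A \emph{coloured set} $s$ is a finite set each of whose points carries one of the labels $W_*$, $V^*$, $V_*^*$, $W$. Its \emph{type} $(l,m,n,p)$ records how often these labels occur. We write $\Iso(s,t)$ for the set of colour-preserving bijections, and $G_s:=\Iso(s,s)$. Put
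\[
J_s:=W_*^{\otimes l}\otimes (V^*)^{\otimes m}\otimes (V_*^*)^{\otimes n}\otimes W^{\otimes p}
\quad\supset\quad
L_s:=W_*^{\otimes l}\otimes V_{m,n}\otimes W^{\otimes p}.
\]
Here the tensorands are indexed by the points of $s$, and $V_{m,n}\subset V_*^{\otimes m}\otimes V^{\otimes n}$ is the space of traceless tensors, i.e.\ the common kernel of the $mn$ contractions.

\subsection{Schur--Weyl duality}

The Lie algebra $\fh:=\fgl(W_*)\oplus\fgl(\infty)\oplus\fgl(W)$ acts on $L_s$, its three summands acting on $W_*^{\otimes l}$, $V_{m,n}$ and $W^{\otimes p}$ respectively. The simple $G_s$-modules $H_\bl$ are indexed by the quadruples $\bl$ of Young diagrams of degrees $(l,m,n,p)$.

\begin{proposition}\label{pr:sw}
There is a decomposition $L_s\cong\bigoplus_\bl L_\bl\otimes H_\bl$ over $\fh$ and $G_s$, the sum ranging over all $\bl$ of degrees $(l,m,n,p)$. The $\fh$-modules $L_\bl$ are simple with scalar endomorphisms, and they are pairwise non-isomorphic as $\bl$ ranges over all quadruples of Young diagrams.
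\end{proposition}

\begin{proof}
For $W_*^{\otimes l}$ and $W^{\otimes p}$ this is Schur--Weyl duality. For $V_{m,n}$ it is the version of that duality for traceless tensors, which is classical for $\fgl(N)$ with $N\ge m+n$ \cite{Ko} and passes to the union $\fgl(\infty)$ \cite[Theorem 2.1]{PSt}. The stated properties are inherited by outer tensor products, by the Jacobson density theorem.
\end{proof}

We realize $L_\bl$ as the image in $L_s$ of a primitive idempotent of $\bC[G_s]$. It is then a $\fg$-submodule too, and the decomposition is $\fg$-equivariant.

\subsection{Diagrams and order}

\begin{definition}
A \emph{move} on a coloured set $s$ is a subset of one of two kinds:
\begin{itemize}
\item[$-$] a \emph{contraction}: two points coloured $V^*$ and $V_*^*$, which are to be deleted;
\item[$-$] a \emph{projection}: one point coloured $V^*$ or $V_*^*$, to be recoloured $W_*$ or $W$ respectively.
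\end{itemize}
Let $\cE(s)$ be the collection of all sets of pairwise disjoint moves on $s$. For $E\in\cE(s)$, let $s/E$ be the result of performing the moves in $E$. A \emph{diagram} $s\to t$ is a pair $(E,\sigma)$ with $E\in\cE(s)$ and $\sigma\in\Iso(s/E,t)$.
\end{definition}

The moves on $s/E$ are exactly the moves on $s$ that are disjoint from all members of $E$. We can therefore compose diagrams, by taking the union of their moves and composing their bijections. This defines a category $\cB$, symmetric monoidal under disjoint union, with
\begin{equation}\label{eq:count}
|\cB(s,t)|=\sum_{E\in\cE(s)}|\Iso(s/E,t)|.
\end{equation}

Write $t\preceq s$ if there is a diagram $s\to t$. On types this is the partial order of \cite[\S 3.2]{CP3}. Every move lowers $n-l$ by one, so all diagrams $s\to t$ have the same number of moves. This number is the length of a longest chain from $t$ to $s$, that is, the \emph{defect} $d(t,s)$.

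A \emph{datum} in a symmetric monoidal category is a triple of morphisms
\[
X\to\bar X,\qquad Y\to\bar Y,\qquad X\otimes Y\to\one.
\]
A morphism of data consists of morphisms on $X$, $\bar X$, $Y$, $\bar Y$ compatible with these. The two projections and the contraction form a datum in $\cB$.

\begin{lemma}\label{le:free}
For any symmetric monoidal category $\cD$, evaluation on this datum is an equivalence from the category of symmetric monoidal functors $\cB\to\cD$ to the category of data in $\cD$.
\end{lemma}

\begin{proof}
Given a datum, send $s$ to the tensor product over its points of $\bar X$, $X$, $Y$, $\bar Y$, according to colour. Send $(E,\sigma)$ to the morphism that applies the moves in $E$ to the relevant tensorands and then permutes the result by $\sigma$. Successive moves involve disjoint tensorands and the symmetry is natural, so this is a symmetric monoidal functor with the given datum.

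Every object of $\cB$ is a disjoint union of points. Every diagram is, up to permutations, a disjoint union of identities and of the three basic diagrams. Hence a morphism between the data of two symmetric monoidal functors extends to a monoidal natural transformation in exactly one way, namely by taking tensor products.
\end{proof}

\subsection{Tensor categories}

The following lemma is standard.

\begin{lemma}\label{le:lex}
Let $\cC$ and $\cD$ be abelian categories. Let $\cJ\subset\cC$ be a full additive subcategory consisting of injective objects, such that every object of $\cC$ embeds in an object of $\cJ$.
\begin{enumerate}[(a)]
\item Restriction is an equivalence from left exact functors $\cC\to\cD$ to linear functors $\cJ\to\cD$.
\item Suppose that $\cC$ and $\cD$ are tensor categories, and that $\cJ$ contains $\one$ and is closed under $\otimes$. Then the same holds for symmetric monoidal functors and monoidal natural transformations.
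\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inverse is the zeroth right derived functor: choose an exact sequence $0\to M\to J^0\to J^1$ with $J^i\in\cJ$, and put $F(M):=\ker(F(J^0)\to F(J^1))$. This is functorial by the comparison theorem for injective resolutions, and left exact by the horseshoe lemma. Conversely, left exact functors and the natural transformations between them are recovered from their restrictions by this formula.

(b) Consider two functors $\cC^k\to\cD$ that are left exact in each variable. By (a), applied one variable at a time, a natural transformation between their restrictions to $\cJ^k$ extends uniquely to $\cC^k$. As $\otimes$ is exact, this applies to $F(M)\otimes F(N)$ and $F(M\otimes N)$. So the monoidal structure isomorphism of $F$ extends uniquely from $\cJ$ to $\cC$. The axioms for symmetric monoidal functors and monoidal transformations are equalities of such natural transformations in at most three variables, so they hold on $\cC$ if they hold on $\cJ$.
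\end{proof}

\section{The category $\IT$}

\subsection{The algebra $I$ and its modules}

We recall the definitions of \cite{CP3}. Let $Q$ be $V^*\otimes V_*^*$ modulo the kernels of the two pairings $V^*\otimes V\to\bC$ and $V_*\otimes V_*^*\to\bC$. These pairings agree, and are non-zero, on $V_*\otimes V$. Hence $Q$ has a basis consisting of the classes $z_{ab}$ of the $x_a\otimes y_b$ and the common class $\epsilon$ of all tensors of trace $1$. The commutative algebra
\[
I:=S^\bullet Q/(\epsilon-1)\cong\varinjlim_k S^kQ
\]
is therefore the polynomial ring $\bC[z_{ab}]$. Write $z(x,y)\in I$ for the image of $x\otimes y$, so that $z(x,y)=xy$ whenever $x$ or $y$ is finite. The Lie algebra $\fg$ acts on $I$ by derivations, with
\begin{equation}\label{eq:act}
g\cdot z(x,y)=z(x,gy)-z(xg,y).
\end{equation}
In particular, $\fgl(\infty)$ annihilates $I$.

Let $\bT$ be the category of $\fg$-modules that are subquotients of direct sums of the $J_s$. It is closed under tensor products and contains $I$, which is a quotient of the tensor algebra of $V^*\otimes V_*^*$; so it is the category $\bT$ of \cite{CP3}. Let $\IT$ be the category of $I$-modules in $\bT$, with tensor product $\otimes_I$ and unit $I$. Let $\IT_{fin}$ be its full subcategory of objects of finite length. From now on $\Hom$, $\Ext$, subobjects and simplicity refer to $\IT$. Put
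\[
I_s:=I\otimes J_s,\qquad T_s:=I\otimes L_s,\qquad T_\bl:=I\otimes L_\bl.
\]
Any $M\in\IT$ is a quotient of $I\otimes M$, and hence a subquotient of a direct sum of objects $I_s$.

The two quotient maps and $z$ give a datum in $\IT$:
\begin{equation}\label{eq:datum}
I\otimes V^*\to I\otimes W_*,\qquad I\otimes V_*^*\to I\otimes W,\qquad (I\otimes V^*)\otimes_I(I\otimes V_*^*)\to I.
\end{equation}
By Lemma \ref{le:free} it defines a symmetric monoidal functor $s\mapsto I_s$ on $\cB$. In particular, each $E\in\cE(s)$ gives a morphism $I_s\to I_{s/E}$.

\begin{lemma}\label{le:bounds}
Let $s$ and $t$ be coloured sets.
\begin{enumerate}[(a)]
\item The morphisms $I_s\to I_t$ attached to the diagrams $s\to t$ are linearly independent.
\item $T_s$ is the common kernel of the morphisms $I_s\to I_{s/e}$ attached to single moves $e$.
\item $I_s$ has a finite filtration whose associated graded object embeds in $\bigoplus_{E\in\cE(s)}T_{s/E}$.
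\end{enumerate}
\end{lemma}

\begin{proof}
(a) Attach to the points of $s$ vectors $\bar x_a$, $x_a$, $y_b$, $\bar y_b$, according to colour and with pairwise distinct indices. Let $w\in J_s$ be their tensor product. A diagram sends $1\otimes w$ to a monomial in the $z_{ab}$, tensored with a product of such vectors. The monomial tells which pairs were contracted. The product tells which points were projected and where each remaining point went. So distinct diagrams send $1\otimes w$ to distinct members of a linearly independent family.

(b) The common kernel of the projections is $I\otimes W_*^{\otimes l}\otimes V_*^{\otimes m}\otimes V^{\otimes n}\otimes W^{\otimes p}$. On this subobject the contractions are the usual ones, tensored with identities.

(c) Let $K_k\subset I_s$ be the common kernel of the morphisms $I_s\to I_{s/E}$ with $|E|=k$. Then $0=K_0\subset K_1\subset\cdots$, and $K_k=I_s$ for large $k$. If $|E|=k$, the image of $K_{k+1}$ in $I_{s/E}$ is killed by every further move, so it lies in $T_{s/E}$ by (b). Thus $K_{k+1}/K_k$ embeds in $\bigoplus_{|E|=k}T_{s/E}$.
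\end{proof}

\subsection{Simple objects and socles}

\begin{theorem}\label{th:simple}
The objects $T_\bl$ are simple, pairwise non-isomorphic, and have scalar endomorphisms. Each $T_s$ is semisimple of finite length, and $\dim\Hom(T_s,T_t)=|\Iso(s,t)|$.
\end{theorem}

The proof needs a supply of elements of $\fg$. We begin with a remark. Let $A\subset V^*$ be a finite-dimensional subspace with $A\cap V_*=0$, and let $k\in\bN$. Then
\begin{equation}\label{eq:tail}
\text{every linear form on $A$ is given by a finite column supported in $[k,\infty)$.}
\end{equation}
Indeed, an element of $A$ that is killed by all such columns is finite, hence zero. The same holds with rows and columns interchanged, and so does the next lemma.

\begin{lemma}\label{le:dense}
Let $A\subset V^*$ and $B\subset V_*^*$ be finite-dimensional, with $A\cap V_*=0$ and $B\cap V=0$. Let $r\in\bN$, and let $f:B\to V_*^*$ be a linear map whose values are supported in $[r,\infty)$. Then there is a matrix $g\in\fg$, supported in $[r,\infty)^2$, with $Ag=0$ and $g|_B=f$.
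\end{lemma}

\begin{proof}
By linearity we may assume that $f=\beta(\cdot)\,y$ for a linear form $\beta$ on $B$ and a column $y$ supported in $[r,\infty)$. By \eqref{eq:tail}, for each $k\ge r$ we can choose
\begin{itemize}
\item[$-$] a finite row $\phi_k$, supported in $[k,\infty)$, that restricts to $\beta$ on $B$;
\item[$-$] a finite column $v_k$ with $Av_k=0$ that agrees with $y$ in the coordinates $<k$ (truncate $y$, then correct it in the coordinates $\ge k$).
\end{itemize}
We may take $v_r=0$. Put $g:=\sum_{k\ge r}(v_{k+1}-v_k)\phi_k$. The $k$-th term has finitely many non-zero entries, all in $[k,\infty)^2$. So each row and each column meets only finitely many terms, and $g\in\fg$. We have $Ag=0$, and $gy'=\beta(y')\sum_k(v_{k+1}-v_k)=\beta(y')\,y$ for $y'\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple}]
Let $M$ be a finite direct sum of modules $L_s$, and let $N\subset I\otimes M$ be a subobject. We claim that $N=I\otimes M'$ for an $\fh$-submodule $M'\subset M$.

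An element $w\in N$ involves only finitely many $z_{ab}$, $\bar x_a$ and $\bar y_b$. Let $A$ and $B$ be the spans of the corresponding $x_a$ and $y_b$. Choose $r$ larger than the indices of all basis vectors of $V$ and $V_*$ that occur in $w$. Every matrix $g$ provided by Lemma \ref{le:dense} then kills these basis vectors and the $\bar x_a$ in question.

Let $z_{ab}$ occur in $w$. By \eqref{eq:tail} there is a finite column $v$, supported in $[r,\infty)$, with $x_{a'}v=\delta_{aa'}$ for $x_{a'}\in A$. Apply the lemma with $f(y_{b'})=\delta_{bb'}v$. The resulting $g$ also kills the $\bar y_{b'}$ in question, and $g\cdot z_{a'b'}=\delta_{aa'}\delta_{bb'}$ by \eqref{eq:act}. Hence $gw=\partial w/\partial z_{ab}$, and so $N$ is stable under all partial derivatives. Now write $w=\sum_\alpha z^\alpha\otimes u_\alpha$ with $u_\alpha\in M$. For $\alpha$ of maximal degree we get $1\otimes u_\alpha=\partial^\alpha w/\alpha!\in N$. Subtracting $z^\alpha\otimes u_\alpha$ and repeating, we find that $N=I\otimes M'$, where $M':=\{u\mid 1\otimes u\in N\}$.

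Next take $w=1\otimes u$ with $u\in M'$, and let $\varphi\in\fgl(W)$. Apply the lemma with $f(y_b)$ a representative of $\varphi(\bar y_b)$ supported in $[r,\infty)$. Then $gw=1\otimes\varphi u$. So $M'$ is stable under $\fgl(W)$, and symmetrically under $\fgl(W_*)$. It is stable under the summand $\fgl(\infty)$ of $\fh$ because this acts on $M$ in the same way as $\fgl(\infty)\subset\fg$. The claim is proved.

By the claim and Proposition \ref{pr:sw}, $T_\bl$ is simple. Applied to the graph of a morphism $T_\bl\to T_{\bl'}$, the claim shows that this morphism is $\id_I$ tensored with an $\fh$-linear map $L_\bl\to L_{\bl'}$. It is thus zero if $\bl\ne\bl'$ and scalar otherwise. Finally $T_s\cong\bigoplus_\bl T_\bl\otimes H_\bl$. Hence $\End T_s\cong\bigoplus_\bl\End H_\bl\cong\bC[G_s]$, and $\Hom(T_s,T_t)=0$ if $s$ and $t$ have different types.
\end{proof}

\begin{proposition}\label{pr:soc}
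Every non-zero subobject of $I_s$ meets $T_s$. Thus $T_s$ is the socle of $I_s$.
\end{proposition}

\begin{proof}
Let $0\ne w\in I_s$. Choose finite-dimensional subspaces $A\subset V^*$ and $B\subset V_*^*$ with
\[
w\in I\otimes W_*^{\otimes l}\otimes A^{\otimes m}\otimes B^{\otimes n}\otimes W^{\otimes p}.
\]
There is a matrix $g\in\fgl(\infty)$ with $g^2=0$ that acts injectively on both $A$ and $B$. To see this, choose $r$ so that truncation to the first $r$ coordinates is injective on $A$ and on $B$, and put
\[
g=\begin{pmatrix}1&-c\\ c^{-1}&-1\end{pmatrix}
\]
in $r\times r$ blocks on the first $2r$ coordinates. Denote the first two blocks of a vector by $'$ and $''$. The kernels of $g$ on rows and on columns are given by $x'+c^{-1}x''=0$ and $y'-cy''=0$. They meet $A$ and $B$ trivially for all but finitely many $c$, as one sees by considering a maximal minor at $c^{-1}=0$ and at $c=0$ respectively.

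Since $g$ annihilates $I$, $W_*$ and $W$, it acts on $I_s$ as a sum $g_1+\dots+g_{m+n}$ of commuting square-zero operators, one for each of the other tensorands. Therefore
\[
g^{m+n}\cdot w=(m+n)!\,g_1\cdots g_{m+n}\,w\ne0,
\]
where the left-hand side means applying $g$ to $w$ a total of $m+n$ times. This element lies in $T_s$, because $Ag\subset V_*$, $gB\subset V$ and $(xg)(gy)=0$.
\end{proof}

\begin{corollary}\label{cor:tensor}
Every object of $\IT$ is the union of its subobjects of finite length, and is free as an $I$-module. The objects of finite length are the subquotients of finite direct sums of the $I_s$, and the simple objects are the $T_\bl$. Both $\IT$ and $\IT_{fin}$ are tensor categories.
\end{corollary}

\begin{proof}
By Lemma \ref{le:bounds}(c) and Theorem \ref{th:simple}, $I_s$ has finite length and its composition factors are among the $T_\bl$. Since every object is a subquotient of a direct sum of the $I_s$, the assertions on finite length and on simple objects follow. Every object is then the union of a continuous well-ordered chain with successive quotients $T_\bl$. These are free over $I$, hence so is the object, and $\otimes_I$ is exact. Together with $I_s\otimes_II_t\cong I_{s\sqcup t}$, this shows that $\IT_{fin}$ is closed under $\otimes_I$.
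\end{proof}

In particular, $\IT$ is a Grothendieck category generated by its objects of finite length.

\subsection{Injective objects and their morphisms}

We come to the central step.

\begin{theorem}\label{th:inj}
The following hold in $\IT$.
\begin{enumerate}[(a)]
\item The diagrams $s\to t$ form a basis of $\Hom(I_s,I_t)$.
\item Every direct sum of objects $I_t$ is injective.
\item Every object embeds in such a sum, and every object of finite length in a finite one.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $t$. For $M$ of finite length put $h(M):=\dim\Hom(M,I_t)$, and let $\chi(M)$ be the sum of $h(S)$ over the composition factors $S$ of $M$, counted with multiplicity. By Theorem \ref{th:simple} and Proposition \ref{pr:soc},
\[
\chi(T_s)=h(T_s)=|\Iso(s,t)|.
\]
In particular $\chi$ is finite, and $h\le\chi$ because $\Hom(-,I_t)$ is left exact. Parts (a) and (c) of Lemma \ref{le:bounds}, together with \eqref{eq:count}, now give
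\[
|\cB(s,t)|\;\le\;h(I_s)\;\le\;\chi(I_s)\;\le\sum_{E\in\cE(s)}\chi(T_{s/E})\;=\sum_{E\in\cE(s)}|\Iso(s/E,t)|\;=\;|\cB(s,t)|.
\]
Equality holds throughout. This proves (a), and shows that $h=\chi$ on finite direct sums of the $I_s$.

Suppose that $h(M)=\chi(M)$, and let $M'\subset M$ be a subobject. Then
\[
\chi(M)=h(M)\le h(M')+h(M/M')\le\chi(M')+\chi(M/M')=\chi(M).
\]
So $h=\chi$ on $M'$ and on $M/M'$, and the restriction $\Hom(M,I_t)\to\Hom(M',I_t)$ is onto. By Corollary \ref{cor:tensor} it follows that $h=\chi$ on all of $\IT_{fin}$, and then that $I_t$ is injective in $\IT_{fin}$.

A morphism from an object of finite length to a direct sum lands in a finite subsum. Hence a direct sum of objects $I_t$ is injective relative to all inclusions in $\IT_{fin}$, and (b) follows from Baer's criterion. For (c), embed the socle of $M$ in a direct sum of objects $T_t\subset I_t$, finite if $M$ has finite length. By (b) this embedding extends to $M$. The extension is a monomorphism because the socle is essential in $M$.
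\end{proof}

\subsection{Koszulity}

Part (a) of the next theorem is the property called sharpness in \cite{CP3}, and part (b) is Koszulity as defined there.

\begin{theorem}\label{th:kosz}
Let $S\subset T_t$ and $S'\subset T_s$ be simple objects of $\IT$.
\begin{enumerate}[(a)]
\item If $\Ext^q(S,S')\ne0$, then $t\preceq s$ and $d(t,s)=q$.
\item For every $q\ge1$ the Yoneda product
\[
\bigoplus_{U_1,\dots,U_{q-1}\text{ simple}}\Ext^1(S,U_1)\otimes\Ext^1(U_1,U_2)\otimes\dots\otimes\Ext^1(U_{q-1},S')\to\Ext^q(S,S')
\]
is surjective.
\end{enumerate}
\end{theorem}

We read this off from a resolution of $T_s$. For a set $E$ of moves let $\det E$ be the top exterior power of the vector space $\bC E$ with basis $E$. Put
\[
C_s^q:=\bigoplus_{E\in\cE(s),\ |E|=q}I_{s/E}\otimes\det E,
\qquad
\delta(w\otimes\omega):=\sum_e e(w)\otimes(e\wedge\omega),
\]
where, for $w\in I_{s/E}$, the sum ranges over the moves $e$ on $s/E$. Disjoint moves commute, so $\delta^2=0$.

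\begin{proposition}\label{pr:res}
The complex $C_s^\bullet$ is an injective resolution of $T_s$.
\end{proposition}

\begin{proof}
The terms are injective, and $H^0=T_s$ by Lemma \ref{le:bounds}(b). By Theorem \ref{th:inj} the functors $\Hom(-,I_t)$ are exact and jointly detect zero objects. So it is enough to show that each $\Hom(C_s^\bullet,I_t)$ is exact in positive degrees.

This complex has a basis indexed by the pairs consisting of $E\in\cE(s)$ and a diagram $s/E\to t$. Such a pair is the same as a diagram $(\Gamma,\sigma):s\to t$ together with a subset $E\subset\Gamma$. The differential keeps $(\Gamma,\sigma)$ fixed and removes one element from $E$ in all possible ways, with alternating signs. Thus the complex is the direct sum, over the diagrams $(\Gamma,\sigma):s\to t$, of the augmented chain complexes of the simplices with vertex sets $\Gamma$. Such a summand is exact if $\Gamma\ne\emptyset$, and is concentrated in degree $0$ otherwise.
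\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kosz}]
By Proposition \ref{pr:soc} and Lemma \ref{le:bounds}(b), the differential $\delta$ kills the socle of $C_s^q$. Hence
\begin{equation}\label{eq:ext}
\Ext^q(S,T_s)=\Hom(S,C_s^q)=\bigoplus_{|E|=q}\Hom(S,T_{s/E})\otimes\det E.
\end{equation}
This vanishes unless $t\cong s/E$ for some $E$ with $|E|=q$. Since $S'$ is a direct summand of $T_s$, (a) follows.

For a move $e$ on $s$, the map $w\otimes\omega\mapsto w\otimes(\omega\wedge e)$ is a chain map $C_{s/e}^\bullet\to C_s^{\bullet+1}$. It therefore defines a class $\xi_e\in\Ext^1(T_{s/e},T_s)$ and computes, up to sign, the Yoneda product with that class. So this product maps $\Ext^{q-1}(S,T_{s/e})$ onto the sum of those terms of \eqref{eq:ext} for which $e\in E$. If $q\ge1$, every $E$ in \eqref{eq:ext} contains some $e$. Decomposing $T_{s/e}$ and $T_s$ into simple objects, we conclude that
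\[
\bigoplus_{U\text{ simple}}\Ext^{q-1}(S,U)\otimes\Ext^1(U,S')\to\Ext^q(S,S')
\]
is onto. Part (b) follows by induction on $q$.
\end{proof}

\begin{remark}
Let $s$ and $t$ range over one coloured set of each type, and grade the algebra $\mathcal A=\bigoplus_{s,t}\Hom(I_s,I_t)$ by the number of moves. Its degree-zero part $\bigoplus_s\bC[G_s]$ is semisimple. The complex $\bigoplus_t\Hom(C_s^\bullet,I_t)$ is a projective resolution of $\bC[G_s]$ whose $q$-th term is generated in degree $q$. So $\mathcal A$ is also Koszul in the graded sense of \cite{BGS}.
\end{remark}

\subsection{Universality}

\begin{theorem}\label{th:univ}
Let $\cD$ be a tensor category with monomorphisms $X'\hookrightarrow X$, $Y'\hookrightarrow Y$ and a morphism $\mathbf p:X\otimes Y\to\one$.
\begin{enumerate}[(a)]
\item There is a left exact symmetric monoidal functor $F:\IT_{fin}\to\cD$, unique up to monoidal natural isomorphism, that takes the three morphisms \eqref{eq:datum} to
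\[
X\to X/X',\qquad Y\to Y/Y',\qquad \mathbf p:X\otimes Y\to\one.
\]
It takes $I\otimes V_*\subset I\otimes V^*$ to $X'\hookrightarrow X$, and $I\otimes V\subset I\otimes V_*^*$ to $Y'\hookrightarrow Y$.
\item If $\cD$ is a Grothendieck category, then $F$ has a coproduct-preserving left exact extension $\IT\to\cD$, unique up to isomorphism. The extension is symmetric monoidal if the tensor product of $\cD$ preserves coproducts.
\end{enumerate}
\end{theorem}

In \cite{CP3} the left exactness of the extension in (b) is not spelled out. We understand uniqueness there, as in (a), to be among left exact functors.

\begin{proof}
(a) Let $\cJ\subset\IT_{fin}$ be the full subcategory of finite direct sums of the $I_s$. It contains $I=I_\emptyset$ and is closed under $\otimes_I$, and by Theorem \ref{th:inj}(b),(c) it satisfies the hypotheses of Lemma \ref{le:lex}. By Theorem \ref{th:inj}(a), its morphisms are matrices of formal linear combinations of diagrams. Thus $\cJ$ is the additive envelope of the linearization of $\cB$. Restriction therefore gives equivalences between
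\begin{itemize}
\item[$-$] left exact symmetric monoidal functors $\IT_{fin}\to\cD$,
\item[$-$] linear symmetric monoidal functors $\cJ\to\cD$,
\item[$-$] symmetric monoidal functors $\cB\to\cD$, and
\item[$-$] data in $\cD$,
\end{itemize}
the last by Lemma \ref{le:free}. This proves existence and uniqueness. The final assertion holds because $F$ preserves kernels.

(b) Let $\widehat\cJ\subset\IT$ be the full subcategory of arbitrary direct sums of the $I_s$. It too satisfies the hypotheses of Lemma \ref{le:lex}. As the $I_s$ have finite length, the morphisms of $\widehat\cJ$ are column-finite matrices of morphisms $I_s\to I_t$. Hence $F|_\cJ$ extends uniquely to a coproduct-preserving functor on $\widehat\cJ$, which is symmetric monoidal if the tensor product of $\cD$ preserves coproducts.

By Lemma \ref{le:lex} this functor extends uniquely to a left exact functor on $\IT$, which is symmetric monoidal in the case just mentioned. On $\IT_{fin}$ it is left exact and agrees with $F$ on $\cJ$, so it extends $F$. It preserves coproducts, since it is computed from exact sequences $0\to M\to J^0\to J^1$ with $J^i\in\widehat\cJ$, and coproducts are exact in both $\IT$ and $\cD$.
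\end{proof}

\begin{remark}
The description of injective hulls in $\bT$, on which the proof in \cite{CP3} is built, becomes a consequence. The forgetful functor $\IT\to\bT$ has the exact left adjoint $I\otimes-$, so $I_s$ is injective in $\bT$. The proof of Proposition \ref{pr:soc}, followed by differentiation as in the proof of Theorem \ref{th:simple}, moves any non-zero element of $I_s$ to a non-zero element of $L_s$ using only the action of $\fg$. Hence $I_s$ is an injective hull of $L_s$ in $\bT$. In particular, $I$ is an injective hull of $\bC$.
\end{remark}

\end{document}
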